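\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Loop}{\mathcal{L}U_qsl_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\phiqq}[3]{{}_4\phi_3\left(\genfrac{}{}{0pt}{}{#1}{#2}\;\Big\vert\;#3\right)}
\allowdisplaybreaks

\title[$\Loop$ and bispectrality]{Multivariate $q$-Racah type functions for the quantum loop algebra of $sl_2$ and their bispectrality}
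\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tensor product of $N$ evaluation representations of the quantum loop algebra $\Loop$ carries $(N+1)!$ distinguished eigenbases. All overlap coefficients between them are computed, extending a theorem of Baseilhac and Cramp\'e for $N=2$. This gives $N!$ families of $q$-Racah type functions. For arbitrary evaluation parameters, they are shown to be biorthogonal and to be characterized by generalized eigenvalue problems. Their ordinary recurrence relations are classified for every width smaller than twice the smallest spin, and this bound is optimal. In this range, a complete set of recurrence relations exists only in the Gasper--Rahman case. For the bivariate functions attached to tridiagonal pairs, the least width of a second recurrence relation is determined for generic parameters. Finally, the conjecture of Baseilhac and Cramp\'e on factorized $B_2'$-Leonard pairs is proved under their assumption of a multiplicity-free spectrum, and is shown to fail without it.
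\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The $q$-Racah polynomials are the overlap coefficients between the two eigenbases of a Leonard pair, and this accounts for their bispectrality \cite{Z91,T01}. Such a pair is realized by two elements $A,B$ of $\Loop$ acting on an evaluation representation. On a tensor product of $N$ evaluation representations, with spins $j_i$ and evaluation parameters $u_i$, each of $A,B$ produces $N$ commuting operators once the tensor factors have been ordered. The two orders need not agree, and two cases have been studied.

For equal orders, one obtains modules of the $q$-Onsager algebra and tridiagonal (TD) pairs. Baseilhac, Vinet and Zhedanov \cite{BVZ} showed that the overlap coefficients are entangled products of $q$-Racah polynomials and satisfy an orthogonality relation. The $q$-Onsager algebra supplies one recurrence relation, which does not determine them. For opposite orders and equal $u_i$, one obtains polynomials of Gasper--Rahman type \cite{GR}, whose bispectrality is due to Iliev \cite{I}. This interpretation was found by Groenevelt \cite{G}; see \cite{GW1} for the finite bivariate case. In the recent hyperbolic analog \cite{GL}, unitarity is proved for independent $u_i$ and the difference equations for equal $u_i$.

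For $N=2$, Baseilhac and Cramp\'e \cite{BC} treat both cases together. Their main theorem \cite[Thm.\,3.7]{BC} computes four overlaps among six bases: $S,\overline S$ for equal orders and $T,\overline T$ for opposite orders. They prove that $T$ is bispectral if $u_1=u_2$ \cite[Thm.\,4.12]{BC}, and report an unsuccessful computer search for short relations at general $u_1,u_2$. They ask for a second pair of operators that would determine $S$. They also conjecture that $T$ comes from a factorized Leonard (FL) pair, a notion introduced in \cite{CZ}.

\subsection{Goal \& main results}
We extend \cite[Thm.\,3.7]{BC} to any $N$ and any orders, and decide which of the resulting functions are bispectral. Put $d_i=2j_i$. The \emph{width} of a recurrence relation is the largest shift that it applies to a partial sum of the indices. The relations of \cite{BVZ,BC} have width $1$.

$\bullet$ The overlap coefficients between any two of $(N+1)!$ eigenbases are products of $N$ terminating ${}_4\phi_3$ series. Those relating an eigenbasis of $A$ to one of $B$ form $N!$ biorthogonal families; see Theorem \ref{thm:overlaps}. For all $u_i$, each family is characterized by $N$ generalized recurrence relations of width $1$, and also by $N$ generalized difference equations; see Theorem \ref{thm:gevp}.

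$\bullet$ For each family, all ordinary recurrence relations of width $w<\min_i d_i$ are determined; see Theorem \ref{thm:main}, which is the central result. We assume only that the eigenbases exist and that one tensor factor carries Leonard pairs. These relations determine the functions if and only if the orders are opposite and $u_1^2=\dots=u_N^2$; see Corollary \ref{cor:bisp}. The bound on $w$ cannot be raised.

$\bullet$ For generic parameters, the least width of a second recurrence relation for $S$ is exactly $\min(4j_2,2j_1+1)$, in the notation of \cite{BC}; see Theorem \ref{thm:S}.

$\bullet$ Necessary and sufficient conditions for the FL property are obtained. They settle \cite[Conj.\,4.20]{BC}; see Theorem \ref{thm:FL}.

\subsection{Outline}
Section \ref{sec:one} collects the facts needed in one variable. The eigenbases and their overlaps are the subject of Section \ref{sec:N}. Recurrence relations are studied in Section \ref{sec:bisp}, and Section \ref{sec:two} returns to the bivariate functions $S$ and $T$. The last section discusses the hypotheses.

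\medskip
\noindent{\bf Notations:} The scalar $q\in\C^*$ is not a root of unity. We write $\sy{x}=x+x^{-1}$, and $q^{\Z}$ for the set of integer powers of $q$. The notation for $q$-Pochhammer symbols, $q$-binomials and ${}_4\phi_3$ series is the standard one. Signs $\pm$ in a formula are independent. Dual bases are marked by a star, and $|n|$ is the sum of the entries of $n$.

\section{Evaluation representations and $q$-Racah polynomials}\label{sec:one}

In this section we recall the two eigenbases of an evaluation representation, and record their symmetries, zeros and overlaps.

\subsection{Univariate $q$-difference operators}
Fix $d=2j\geq1$ and $t=u^2\in\C^*$. Let $\C_d[z]$ be the space of polynomials of degree at most $d$, and put $(KP)(z)=q^{-d}P(q^2z)$. After their variable is multiplied by $uq^j$, the two operators of \cite[Sec.\,2.3]{BC} read
\begin{equation}\label{eq:AB}
A(\alpha)=\sy{z}+(\alpha-\sy{zq^{-d}})K,\qquad B(\beta)=\sy{zq^{-d}/t}+(\beta-\sy{z/t})K^{-1}.
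\end{equation}
They preserve $\C_d[z]$, since
\begin{align}
A(\alpha)z^n&=(1-q^{2n-2d})z^{n+1}+\alpha q^{2n-d}z^n+(1-q^{2n})z^{n-1},\label{eq:Amon}\\
B(\beta)z^n&=q^{d-2n}\big(-t^{-1}(1-q^{2n-2d})z^{n+1}+\beta z^n-t(1-q^{2n})z^{n-1}\big).\label{eq:Bmon}
\end{align}
For $a,b\in\C^*$ and $0\le n\le d$, the polynomials
\[
\fu_n(z;a)=(zq^{-d}a;q^2)_n\,(zq^{-d}/a;q^2)_{d-n},\qquad \fv_n(z;b)=(z/(tb);q^{-2})_n\,(zb/t;q^{-2})_{d-n}
\]
satisfy $A(\sy a)\fu_n=\sy{aq^{2n-d}}\fu_n$ and $B(\sy b)\fv_n=\sy{bq^{2n-d}}\fv_n$ \cite{WZ,BC}. Both spectra are simple exactly when $a^2,b^2\notin\{q^{2m}:|m|<d\}$. We assume this in the present section, so both families are bases.

Three symmetries follow directly from these formulas.
\begin{enumerate}[label=(S\arabic*)]
\item $\fv_n(z;b)=\fv_{d-n}(z;1/b)$.
\item Conjugation by $P(z)\mapsto z^dP(tq^d/z)$ exchanges $K$ with $K^{-1}$ and $A(\alpha)$ with $B(\alpha)$. Hence this map exchanges $\fu_n(z;a)$ and $\fv_n(z;a)$ up to nonzero scalars.
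\item Define a symmetric form by $(z^m,z^n)=\delta_{mn}(q^2;q^2)_n/(q^{-2d};q^2)_n$. Then $A(\alpha)$ is self-adjoint, and the adjoint of $B(\beta)$ is $B(\beta)$ with $t$ replaced by $q^2/t$.
\end{enumerate}

Our main tool is evaluation at the zeros of the $\fv_n$, a device used in \cite{R,BVZ} to prove linear independence. Let $\ve_i(P)=P(tbq^{2i})$. By \eqref{eq:AB},
\begin{equation}\label{eq:epsA}
\ve_i\circ A(\alpha)=\sy{tbq^{2i}}\,\ve_i+q^{-d}\big(\alpha-\sy{tbq^{2i-d}}\big)\,\ve_{i+1}.
\end{equation}

\begin{lem}\label{lem:flag}
For $0\le h\le d+1$, the span of the $\fv_n$ with $n\ge h$ is the common kernel of $\ve_0,\dots,\ve_{h-1}$. Moreover $\ve_n(\fv_n)\ne0$. In the basis $\fv_n$ the operator $A(\alpha)$ is tridiagonal, with
\begin{equation}\label{eq:entries}
A_{n,n+1}=\gamma_n\big(\alpha-\sy{ty_n}\big),\qquad A_{n+1,n}=\gamma'_n\big(\alpha-\sy{t/y_{n+1}}\big),\qquad y_n=bq^{2n-d},
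\end{equation}
where $\gamma_n,\gamma_n'$ are nonzero and independent of $\alpha$.
\end{lem}
\begin{proof}
The span is contained in the kernel and has the same dimension. The case $h=n+1$ gives $\ve_n(\fv_n)\neq0$. By \eqref{eq:epsA}, $A(\alpha)\fv_{n+1}$ is killed by $\ve_0,\dots,\ve_{n-1}$, and its image under $\ve_n$ is $q^{-d}(\alpha-\sy{ty_n})\ve_{n+1}(\fv_{n+1})$. This determines the entries above the diagonal. Those below it follow from (S1).
\end{proof}

\subsection{Univariate overlap coefficients}
In this subsection $Q=q^2$, and $(x)_n$ stands for $(x;Q)_n$. Put
\[
\rho_\ell(a;q)=\frac{Q^{\ell(\ell-d)}}{(a^2Q^{\ell-d})_\ell\,(a^{-2}Q^{-\ell})_{d-\ell}}\begin{bmatrix}d\\ \ell\end{bmatrix}_Q .
\]
The next lemma is essentially due to Rosengren \cite{R}. The second series is also a case of the rational functions of \cite{GW2}. Apparent poles are resolved by continuity.

\begin{lem}\label{lem:one}
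The coefficient of $\fu_\ell(z;a)$ in $\fv_k(z;b)$ is
\begin{align}
R_k(\ell;a,b,t,d)={}&\rho_\ell(a;q)\,\frac{(q^{2-d}ab/t)_\ell\,(q^{2-d}b/(at))_{d-\ell}\,(q^{2+d-2k}/(abt))_k}{(q^{2-d}b/(at))_k}\label{eq:R}\\
&\times\phiqq{Q^{-k},\ b^2Q^{k-d},\ Q^{-\ell},\ a^2Q^{\ell-d}}{Q^{-d},\ q^{-d}abt,\ q^{2-d}ab/t}{Q,Q}.\nonumber
\end{align}
Its coefficient in the constant $1$ is $\rho_\ell(a;q)$, and its coefficient in $\fu_k(z;a')$ is
\begin{equation}\label{eq:C}
\rho_\ell(a;q)\frac{(a^2Q)_\ell\,(a'/a)_k\,(1/(aa'))_{d-k}}{(Q^{d-\ell+1})_\ell}\;
\phiqq{Q^{-\ell},\ a^2Q^{\ell-d},\ Qa/a',\ Qaa'}{a^2Q,\ Q^{1-k}a/a',\ Q^{1-d+k}aa'}{Q,Q}.
\end{equation}
The coefficients of $\fv_\ell(z;b)$ in $\fu_k(z;a)$, $1$ and $\fv_k(z;b')$ are obtained from these three by the substitution $(q,t,a,a',b)\to(1/q,1/t,1/b,1/b',1/a)$.
\end{lem}
\begin{proof}
Formula \eqref{eq:R} is \cite[Eq.\,(2.16)]{R} in the form given in \cite[Sec.\,2.3]{BC}. Taking $k=0$ and $t\to\infty$ gives the expansion of $1$.

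For \eqref{eq:C}, let $a$ be generic and $\zeta=zq^{-d}$. Consider the divided difference of $P/(\zeta/a)_{d-\ell+1}$ at the nodes $\zeta=Q^{-i}/a$, $0\le i\le\ell$. It is zero for $P=\fu_n$ with $n>\ell$, since $\fu_n$ vanishes at the nodes. It is zero for $n<\ell$, since the quotient is then a polynomial of degree $\ell-1$. Writing it out, we find that $\fu_\ell^*(P)$ is proportional to
\[
\sum_{i=0}^\ell\frac{(Q^{-\ell})_i(a^2Q^{\ell-d})_i}{(Q)_i(a^2Q)_i}\,Q^{i(d+1)}\,P\big|_{\zeta=Q^{-i}/a}.
\]
For $P=1$ this equals $(Q^{d-\ell+1})_\ell/(a^2Q)_\ell$ by the $q$-Chu--Vandermonde sum, which fixes the constant. Taking $P=\fu_k(z;a')$ gives \eqref{eq:C}. The last substitution exchanges the two families after a rescaling of $z$.
\end{proof}

\section{$\Loop^{\otimes N}$ and multivariate functions}\label{sec:N}

We now construct the eigenbases of an $N$-fold tensor product and compute all their overlaps. Fix integers $d_i\ge1$ and scalars $t_i=u_i^2\in\C^*$ for $1\le i\le N$, and put
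\[
V=\bigotimes_{i=1}^N\C_{d_i}[z_i],\qquad\Lambda=\prod_{i=1}^N\{0,\dots,d_i\},\qquad D=d_1+\dots+d_N.
\]
Until Subsection \ref{ssec:FL} we assume
\begin{equation}\label{eq:H0}
a^2,\,b^2\notin\{q^{2m}:|m|<D\}.
\end{equation}

\subsection{Commuting operators and eigenbases}
Let $K_i,A_i,B_i$ be the operators of Section \ref{sec:one} in the variable $z_i$, with parameters $d_i,t_i$. For words $\sigma,\tau$ with distinct letters from $\{1,\dots,N\}$, define
\begin{equation}\label{eq:nested}
\cA^\sigma_0=\sy a,\quad \cA^\sigma_r=A_{\sigma_r}(\cA^\sigma_{r-1}),\qquad \cB^\tau_0=\sy b,\quad \cB^\tau_s=B_{\tau_s}(\cB^\tau_{s-1}).
\end{equation}
The substitutions make sense because the arguments act on other variables. These operators are the images of the iterated coproducts. The $\cA^\sigma_r$ commute with each other, and so do the $\cB_s^\tau$. For $n\in\Lambda$ put
\[
a_i^\sigma(n)=a\prod_{j\text{ before }i\text{ in }\sigma}q^{2n_j-d_j},\qquad b_i^\tau(n)=b\prod_{j\text{ before }i\text{ in }\tau}q^{2n_j-d_j}.
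\]
By \eqref{eq:H0}, these parameters satisfy the assumption of Section \ref{sec:one} for $d=d_i$.

There are $(N+1)!$ pairs $(\sigma|\tau)$ whose concatenation is a permutation of $1,\dots,N$. For each of them, set
\begin{equation}\label{eq:bases}
\fe_n^{\sigma|\tau}=\prod_{i\in\sigma}\fu_{n_i}\big(z_i;a^\sigma_i(n)\big)\prod_{i\in\tau}\fv_{n_i}\big(z_i;b_i^\tau(n)\big).
\end{equation}
By induction on $r$, this is an eigenvector of $\cA^\sigma_r$ with eigenvalue $\sy{a\prod_{j\in\{\sigma_1,\dots,\sigma_r\}}q^{2n_j-d_j}}$, and similarly for $\cB_s^\tau$. For $N=2$ these are the six bases of \cite{BC}.

\subsection{Overlap coefficients and biorthogonality}

\begin{thm}\label{thm:overlaps}
Each family \eqref{eq:bases} is a basis of $V$. For any two of them, $\fe$ and $\fe'$, the coefficient of $\fe_\ell$ in $\fe'_k$ is a product of $N$ factors. The $i$-th one is the coefficient, given by Lemma \ref{lem:one}, of the $i$-th factor of $\fe_\ell$ in the $i$-th factor of $\fe'_k$.

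In particular, if $\sigma$ and $\tau$ are any two permutations, then $\fe_k^{\emptyset|\tau}=\sum_{\ell}M_k(\ell)\,\fe_\ell^{\sigma|\emptyset}$ with
\begin{equation}\label{eq:M}
M_k(\ell)=\prod_{i=1}^NR_{k_i}\big(\ell_i;a_i^\sigma(\ell),b_i^\tau(k),t_i,d_i\big).
\end{equation}
If $\widetilde M$ denotes $M$ with every $t_i$ replaced by $q^2/t_i$, then
\begin{equation}\label{eq:biorth}
\sum_{\ell\in\Lambda}\frac{M_k(\ell)\,\widetilde M_{k'}(\ell)}{\prod_i\rho_{\ell_i}(a_i^\sigma(\ell);q)}=\frac{\delta_{kk'}}{\prod_i\rho_{k_i}(1/b_i^\tau(k);1/q)}.
\end{equation}
\end{thm}
\begin{proof}
Let $\fe_\ell^*$ be the tensor product of the univariate functionals dual to the factors of $\fe_\ell$. Then $\fe_\ell^*(\fe_\ell)=1$. If $n\ne\ell$, one of the two words contains a letter $i$ with $n_i\ne\ell_i$. Take the first such letter of that word. The $i$-th factors of $\fe_n$ and $\fe_\ell$ then have the same parameter, so $\fe_\ell^*(\fe_n)=0$. Hence $\fe$ is a basis with dual basis $\fe^*$, and $\fe_\ell^*(\fe'_k)$ is the stated product.

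Let a tilde indicate the substitution $t\to q^2/t$. In one variable, (S3) shows that $(\,\cdot\,,\fu_n)$ and $(\,\cdot\,,\tilde\fv_n)$ are multiples of $\fu_n^*$ and $\fv_n^*$. Since $(1,\fu_n)=(1,\tilde\fv_n)=1$, Lemma \ref{lem:one} gives
\begin{equation}\label{eq:dualform}
(\,\cdot\,,\fu_n)=\fu_n^*/\rho_n(a;q),\qquad(\,\cdot\,,\tilde\fv_n)=\fv_n^*/\rho_n(1/b;1/q).
\end{equation}
Both sides of \eqref{eq:biorth} are therefore equal to $(\fe_k^{\emptyset|\tau},\tilde\fe_{k'}^{\emptyset|\tau})$, for the product form on $V$.
\end{proof}

For $N=2$, formula \eqref{eq:M} gives the four functions of \cite[Thm.\,3.7]{BC}. For $\sigma=\tau$ it is the formula of \cite{BVZ}.

\section{Bispectrality of the overlap coefficients}\label{sec:bisp}

In this section we first characterize $M_k(\ell)$ by generalized recurrence relations, and then classify its ordinary ones. After renumbering the variables we take $\sigma=(1,\dots,N)$, while the permutation $\tau$ is arbitrary. We write $\cA_r$, $\cB_s$, $\fu_\ell=\fe_\ell^{\sigma|\emptyset}$ and $\fw_k=\fe_k^{\emptyset|\tau}$. The eigenvalue of $\cA_r$ on $\fu_\ell$ is
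\[
\theta_r(\ell)=\sy{aq^{2(\ell_1+\dots+\ell_r)-(d_1+\dots+d_r)}},\qquad\theta_0=\sy a .
\]
By \eqref{eq:H0}, the functions $\theta_1,\dots,\theta_N$ separate the points of $\Lambda$. The symmetry (S2) exchanges $(a,\sigma)$ with $(b,\tau)$. Thus each statement below about relations in $k$ has a counterpart for difference equations in $\ell$.

\subsection{Width and evaluation functionals}
Put $p_s(k)=k_{\tau_1}+\dots+k_{\tau_s}$ and $D_s=d_{\tau_1}+\dots+d_{\tau_s}$, with $p_0=D_0=0$.

\begin{defn}
Let $F\in\mathrm{End}(V)$ and $F_{k'k}=\fw_{k'}^*(F\fw_k)$. The width of $F$ is the least integer $w\ge0$ such that $F_{k'k}\neq0$ implies $|p_s(k)-p_s(k')|\le w$ for all $s$. The width of a function $f:\Lambda\to\C$ is the width of the operator $F$ defined by $F\fu_\ell=f(\ell)\fu_\ell$.
\end{defn}

Since the matrix $M$ is invertible, each $f$ is the eigenvalue of exactly one recurrence relation with coefficients independent of $\ell$, namely
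\begin{equation}\label{eq:rec}
f(\ell)\,M_k(\ell)=\sum_{k'}F_{k'k}\,M_{k'}(\ell).
\end{equation}
Bispectrality is therefore a question about widths. The width of $f$ does not depend on the normalization of the bases. By (S1), it is unchanged under $b\to1/b$. It is also unchanged when all $t_i$ are replaced by $q^2/t_i$. Indeed, by \eqref{eq:dualform}, $F$ is self-adjoint and $F_{k'k}$ is a nonzero multiple of $\tilde\fw_k^*(F\tilde\fw_{k'})$.

We say that the variable $z_{\tau_s}$ is \emph{at position} $h\in\Z$ if
\[
z_{\tau_s}=t_{\tau_s}b\,q^{2h-D_{s-1}}.
\]
The factor of $\fw_k$ in this variable vanishes at the positions $p_{s-1}(k)\le h<p_s(k)$, and not at $p_s(k)$. For $\eta\in\Z^N$, let $\ev_\eta$ be the evaluation with each $z_{\tau_s}$ at position $\eta_s$. Call $\eta$ \emph{ordered} if $0\le\eta_1\le\dots\le\eta_N$. Inequalities between vectors are componentwise. Let $V^s_{>h}$ be the span of the $\fw_k$ with $p_s(k)>h$.

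\begin{lem}\label{lem:tri}
\begin{enumerate}[label=(\roman*)]
\item If $\eta$ is ordered and $\ev_\eta(\fw_k)\ne0$, then $p(k)\le\eta$.
\item $\fw_k^*$ is a linear combination of the $\ev_{p(k')}$ with $p(k')\le p(k)$.
\item $P\in V^s_{>h}$ if and only if $P$ vanishes, identically in the remaining variables, whenever $z_{\tau_1},\dots,z_{\tau_s}$ are at positions $0\le\eta_1\le\dots\le\eta_s\le h$.
\end{enumerate}
\end{lem}
\begin{proof}
If $s$ is the first index with $p_s(k)>\eta_s$, then $p_{s-1}(k)\le\eta_s<p_s(k)$, so a factor of $\fw_k$ vanishes. This proves (i). The matrix $\ev_{p(k')}(\fw_k)$ is thus triangular with nonzero diagonal, which gives (ii). When $k_{\tau_1},\dots,k_{\tau_s}$ are fixed, the products of the remaining factors form a basis in the remaining variables. So (iii) follows from (i) and (ii) applied to the variables $z_{\tau_1},\dots,z_{\tau_s}$.
\end{proof}

\subsection{Generalized eigenvalue problems}
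Multiplication by powers of the $K_i$ produces operators of small width. A similar use of $K$ occurs in \cite{GW2}, for a different family of functions. Put
\[
X_r=A_r(0),\qquad\Gamma_r=\prod_{j\text{ after }r\text{ in }\tau}K_j,\qquad\Gamma=\prod_{s=1}^NK_{\tau_s}^{s-1}.
\]

\begin{thm}\label{thm:gevp}
For all $\tau$ and $t_1,\dots,t_N$, the operators $X_r\Gamma_r$, $K_r\Gamma_r$, $\Gamma_r$ have width at most $1$, and $\cA_r\Gamma$, $\Gamma$ have width at most $N$. For $1\le r\le N$,
\begin{align}
\sum_{k'}\big(X_r\Gamma_r+\theta_{r-1}(\ell)\,K_r\Gamma_r\big)_{k'k}\,M_{k'}(\ell)&=\theta_r(\ell)\sum_{k'}(\Gamma_r)_{k'k}\,M_{k'}(\ell),\label{eq:gevp1}\\
\sum_{k'}(\cA_r\Gamma)_{k'k}\,M_{k'}(\ell)&=\theta_r(\ell)\sum_{k'}\Gamma_{k'k}\,M_{k'}(\ell).\label{eq:gevp2}
\end{align}
For fixed $\ell$, each of these two systems determines $k\mapsto M_k(\ell)$ up to a scalar.
\end{thm}
\begin{proof}
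Let $\Phi$ be a tensor product of endomorphisms. Suppose that its factor in $z=z_{\tau_s}$ has the form $\sum_{\alpha_s\le m\le\beta_s}g_m(z)K^m$, with Laurent polynomials $g_m$ and $0\le\alpha_s\le\beta_s\le\alpha_{s+1}$. Let $\Phi_{k'k}\ne0$, and write $p=p(k)$, $p'=p(k')$. We show by induction on $s$ that $|p_s-p'_s|\le\beta_s$.

The entry $\Phi_{k'k}$ is a product of univariate coefficients. The factor of $\Phi\fw_k$ in $z_{\tau_s}$ vanishes at the positions $p_{s-1}-\alpha_s\le h<p_s-\beta_s$. By induction, these include the positions $p'_{s-1}\le h<p_s-\beta_s$. Lemma \ref{lem:flag} then gives $p_s'\ge p_s-\beta_s$, and (S1) gives the other inequality.

The first three operators have this form with $\beta_s\le1$. The last two are sums of such products with $(\alpha_s,\beta_s)=(s-1,s)$, because $\cA_r=\sy aK_1\cdots K_r+\sum_{i\le r}X_iK_{i+1}\cdots K_r$.

Identify a function of $k$ with the functional $\psi$ that takes those values on the $\fw_k$. Since $\Gamma_r$ and $\Gamma$ are invertible, the two systems say that $\psi\circ A_r(\theta_{r-1}(\ell))=\theta_r(\ell)\psi$ and $\psi\circ\cA_r=\theta_r(\ell)\psi$, respectively. In both cases the solutions are the multiples of $\fu_\ell^*$.
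\end{proof}

\subsection{Classification of the recurrence relations}
Let $D'$ be the sum of $d_1$ and of the $d_j$ with $j$ before $1$ in $\tau$. We use the condition
\begin{equation}\label{eq:H1}
t_1\,a^{\pm1}b^{\pm1}q^{2h-D'}\ne1\qquad(0\le h<D').
\end{equation}
By \eqref{eq:entries} and (S2), it says that $A_1(\sy a),B_1(\sy{b_1^\tau(k)})$ is a Leonard pair for every $k$. It is invariant under $b\to1/b$ and under $t_1\to q^2/t_1$.

\begin{defn}
An index $r\in\{1,\dots,N\}$ is admissible if every pair of consecutive letters $(i,e)=(\tau_s,\tau_{s+1})$ with $i\le r$ satisfies one of the two conditions
\[
i<e\le r,\qquad\text{or}\qquad e=i-1\ \text{ and }\ t_e=t_i .
\]
\end{defn}

For $\tau=(1,\dots,N)$, only $N$ is admissible. For $\tau=(N,\dots,1)$, the index $r$ is admissible exactly when $t_1=\dots=t_r$. For $\tau=(3,1,2)$, only $2$ is admissible.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H0} and \eqref{eq:H1}, and let $0\le w<\min_id_i$. A function $f:\Lambda\to\C$ has width at most $w$ if and only if it is a polynomial of total degree at most $w$ in the $\theta_r$ with $r$ admissible.
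\end{thm}

The theorem is the combination of Propositions \ref{prop:suff}, \ref{prop:poly} and \ref{prop:nec} below. Widths are subadditive under products, so the first proposition gives the ``if'' part. We use the following expansion of \eqref{eq:nested}, in which $z_0=a$:
\begin{equation}\label{eq:expand}
\cA_r=\sy{z_r}+\sum_{c=0}^{r-1}\big(\sy{z_c}-\sy{z_{c+1}q^{-d_{c+1}}}\big)K_{c+1}\cdots K_r .
\end{equation}

\begin{prop}\label{prop:suff}
If $r$ is admissible, then $\cA_r$ has width at most $1$. Condition \eqref{eq:H1} is not needed here.
\end{prop}
\begin{proof}
Let $\eta$ be ordered. The term $c$ of \eqref{eq:expand} sends $\ev_\eta$ to a multiple of $\ev_{\eta'}$, where $\eta'$ is obtained by raising the positions of $z_{c+1},\dots,z_r$ by one. Suppose that $\eta'$ is not ordered. Then there are consecutive letters $(i,e)=(\tau_s,\tau_{s+1})$ with $\eta_s=\eta_{s+1}$, $i\in(c,r]$ and $e\notin(c,r]$. Admissibility forces $e=c$, $i=c+1$ and $t_c=t_{c+1}$. At the point $\eta$ we then have $z_c=z_{c+1}q^{-d_{c+1}}$, so this term vanishes.

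Hence $\ev_\eta\circ\cA_r$ is a combination of evaluations at ordered points $\eta'\le\eta+(1,\dots,1)$. By Lemma \ref{lem:tri}(i),(ii), $(\cA_r)_{k'k}\neq0$ implies $p_s(k)\le p_s(k')+1$. The other inequality follows from (S1).
\end{proof}

\subsubsection{Eigenvalues of small width are polynomials}

\begin{prop}\label{prop:poly}
Assume \eqref{eq:H1}. If $f$ has width at most $w<d_1$, then $f$ is a polynomial of total degree at most $w$ in $\theta_1,\dots,\theta_N$.
\end{prop}
\begin{proof}
\emph{Step 1.} The operator $F$ commutes with $\cA_1$, which has simple spectrum on $\C_{d_1}[z_1]$. So $F=\sum_{\nu=0}^{d_1}\cA_1^\nu F_\nu$, where the $F_\nu$ act on $z_2,\dots,z_N$. We claim that $F_\nu=0$ for $\nu>w$.

Let $\tau_s=1$, and take a matrix element of $F$ in all variables except $z_1$. In $z_{\tau_1},\dots,z_{\tau_{s-1}}$, use a vector of the $\fw$-basis with index sum $p$ and a dual basis vector with index sum $p'$. In the later variables, use any vector and covector. The result is $\chi(\cA_1)$, where the coefficients of the polynomial $\chi$ are the corresponding matrix elements of the $F_\nu$. It suffices to show that $\deg\chi\le w$. By (S1), we may assume $p\ge p'$.

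Suppose that $\nu=\deg\chi>w$. Let $P(z_1)$ have degree $\nu$ and vanish at the positions $p',\dots,p'+\nu-1$. Expand $P$ in the basis $\fv_n$ with parameter $bq^{2p-D_{s-1}}$. By Lemma \ref{lem:flag}, only indices with $p+n>p'+w$ occur. Evaluation at position $p'$ is a multiple of $\fv_0^*$ for the parameter $bq^{2p'-D_{s-1}}$. The bound on the shifts of $p_s$ therefore shows that $\chi(\cA_1)P$ vanishes at position $p'$. But by \eqref{eq:epsA} and \eqref{eq:H1}, this value is a nonzero multiple of the value of $P$ at position $p'+\nu$, since $p'+\nu\le D'$. This contradiction proves the claim.

\emph{Step 2.} Put $F(\theta)=\sum_{\nu\le w}\theta^\nu F_\nu$. For $r\ge2$, let $\cA_r(\theta)$ be obtained from $\cA_r$ by replacing $\cA_1$ with the scalar $\theta$, so that $\cA_r(\theta)=\cA_r(0)+\theta K_2\cdots K_r$. The commutator $[F(\theta),\cA_r(\theta)]$ has degree at most $w+1\le d_1$ and vanishes at the $d_1+1$ eigenvalues of $\cA_1$. It is therefore identically zero.

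Let $\cA(\theta)^m=\prod_{r\ge2}\cA_r(\theta)^{m_r}$ for $0\le m_r\le d_r$. Order the monomials lexicographically, with $z_N$ most significant. By \eqref{eq:Amon}, the leading term of $\cA(\theta)^m\cdot1$ is $z^m$ times a nonzero constant independent of $\theta$. Hence $F(\theta)\cdot 1=\sum_mc_m(\theta)\cA(\theta)^m\cdot1$ with polynomials $c_m$. Since $F(\theta)$ commutes with the $\cA_r(\theta)$ and the vector $1$ is cyclic for them,
\[
F(\theta)=\sum_mc_m(\theta)\,\cA(\theta)^m .
\]
Let $n$ be the maximum of $\deg c_m+|m|$. The coefficient of $\theta^n$ on the right is a nontrivial combination of the diagonal operators $\prod_{r\geq 2}(K_2\cdots K_r)^{m_r}$. These are linearly independent, because $K_2\cdots K_r$ takes $d_r+1$ distinct values when the exponents of $z_2,\dots,z_{r-1}$ are fixed. Hence $n\le w$. Substituting $\theta=\cA_1$ completes the proof.
\end{proof}

\subsubsection{Only admissible indices occur}
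Let $f$ be a polynomial of total degree at most $w<\min_id_i$, and assume that $F=f(\cA_1,\dots,\cA_N)$ has width at most $w$. In the algebra of $q$-difference operators with Laurent polynomial coefficients, write
\[
F=\sum_mg_m(z)\,K_1^{m_1}\cdots K_N^{m_N},\qquad 0\le m_j\le w .
\]
Let $L_i$ be the total degree of $f$ in $\theta_i,\dots,\theta_N$. Only exponents with $m_i\le L_i$ occur.

\begin{lem}\label{lem:vanish}
Let $(i,e)=(\tau_s,\tau_{s+1})$, $m_i>m_e$ and $0\le h\le d_i-L_i$. Then $g_m$ vanishes at every point $z\in(\C^*)^N$ whose coordinates $z_{\tau_1},\dots,z_{\tau_{s+1}}$ are all at position $h$.
\end{lem}
\begin{proof}
We may assume $g_m\ne0$. Let $P_i$ be the monic polynomial with simple zeros at the positions $0,\dots,h+L_i$ other than $h+m_i$. For $j\ne i$, let $P_j$ be the monic polynomial with simple zeros $q^{2\nu}z_j$, where $0\le\nu\le w$ and $\nu\ne m_j$. The degrees are $h+L_i\le d_i$ and $w\le d_j$, so $P=P_1\otimes\dots\otimes P_N\in V$. By construction, $(FP)(z)$ is a nonzero multiple of $g_m(z)$.

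Consider positions $0\le\eta_1\le\dots\le\eta_{s+1}\le h+w$. If $\eta_{s+1}>h+m_e$, then $P_e$ vanishes. Otherwise $\eta_s<h+m_i$, and $P_i$ vanishes. By Lemma \ref{lem:tri}(iii), $P\in V^{s+1}_{>h+w}$. Hence $FP\in V^{s+1}_{>h}$, and the same lemma gives $(FP)(z)=0$.
\end{proof}

A \emph{string} of length $L$ is a set $\{x,xq^2,\dots,xq^{2L-2}\}\subset\C^*$. The next lemma lets us avoid any genericity assumption on the $t_i$.

\begin{lem}\label{lem:string}
Let $X\ne Y$ be strings of the same length, and let $\varphi\ne0$ be a polynomial. There are at most $2\deg\varphi+2$ values $\xi\in\C^*$ for which
\[
\prod_{x\in X}(\lambda-\sy{\xi x})\quad\text{divides}\quad\varphi(\lambda)\prod_{y\in Y}(\lambda-\sy{\xi y}).
\]
\end{lem}
\begin{proof}
Cancelling the factors indexed by $X\cap Y$ leaves two disjoint nonempty strings of equal length. So assume $X\cap Y=\emptyset$. After rescaling $X$, $Y$ and $\xi$, we may also assume $Y=X^{-1}$. Let $x_-$ and $x_+=x_-q^{2L-2}$ be the ends of $X$. For $\xi\ne\pm1$, put
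\[
\zeta(\xi)=\xi x_-\ \text{ if }\ \xi^2\in\{q^{-2},q^{-4},\dots\},\qquad\zeta(\xi)=\xi x_+\ \text{ otherwise}.
\]
Then $\zeta(\xi)$ lies in $\xi X$, but neither in $\xi Y$ nor in $(\xi Y)^{-1}=\xi^{-1}X$. So the divisibility implies $\varphi(\sy{\zeta(\xi)})=0$.

The map $\zeta$ is injective. Indeed, if $\xi x_+=\xi'x_-$ and $\xi'^2$ is a negative power of $q^2$, then so is $\xi^2$. The Laurent polynomial $\varphi(\sy\zeta)$ has at most $2\deg\varphi$ zeros in $\C^*$, and the bound follows.
\end{proof}

\begin{prop}\label{prop:nec}
Assume \eqref{eq:H1}. If $\theta_r$ occurs in $f$, then $r$ is admissible.
\end{prop}
\begin{proof}
Put $\Pi_n(z_1)=\prod_{0\le j<n}(\sy a-\sy{z_1q^{2j-d_1}})$. By \eqref{eq:H1}, it is nonzero at position $h\ge0$ whenever $h+n\le d_1$. Let $(i,e)=(\tau_s,\tau_{s+1})$ with $i\le r$.

\emph{Step 1: $e\le r$.} Suppose that $i\le r<e$. Order the exponents $m$ first by $m_i-m_e$, and then lexicographically. For every $r'$, the leading term of $\cA_{r'}$ in \eqref{eq:expand} is the one with $c=0$. Hence the leading term of $\prod_{r'}\cA_{r'}^{n_{r'}}$ has coefficient $\Pi_{|n|}(z_1)$ and exponent $m_j=\sum_{r'\ge j}n_{r'}$. Distinct $n$ give distinct $m$, and $m_i-m_e=\sum_{i\le r'<e}n_{r'}$. So the leading exponent of $F$ has $m_i>m_e$, and its coefficient is a nonzero multiple of some $\Pi_{|n|}$ with $|n|\le w$. This contradicts Lemma \ref{lem:vanish} for $h=0$.

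It follows that $\{1,\dots,r'\}$ is a final segment of $\tau$ whenever $\theta_{r'}$ occurs in $f$. It remains to prove that $e<i$ implies $e=i-1$ and $t_e=t_i$. So let $e<i$, and put $L=L_i\ge1$.

\emph{Step 2: some coefficients of $F$.} First regard $F$ as a difference operator in $z_{e+1},\dots,z_N$ only. Order its exponents by $m_i$, and then lexicographically. For $r'>e$, the leading term of $\cA_{r'}$ is $(\cA_e-\sy{z_{e+1}q^{-d_{e+1}}})K_{e+1}\cdots K_{r'}$. As in Step 1, the leading term of $F$ is therefore
\[
\psi(\cA_1,\dots,\cA_e)\prod_{j=0}^{L'-1}\big(\cA_e-\sy{z_{e+1}q^{2j-d_{e+1}}}\big)\;K_{e+1}^{m_{e+1}}\cdots K_N^{m_N}.
\]
Here $\psi\ne0$ is the coefficient in $f$ of a monomial in $\theta_{e+1},\dots,\theta_N$. This monomial has total degree $L'$, and its degree in $\theta_i,\dots,\theta_N$ is $m_i=L$.

Write $\psi=\sum_n\varphi_n(\theta_e)\theta_1^{n_1}\cdots\theta_{e-1}^{n_{e-1}}$. Among the $n$ with $\varphi_n\ne0$, choose the one for which $(n_j+\dots+n_{e-1})_{j<e}$ is lexicographically largest. Put $\varphi=\varphi_n$ and
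\[
G(\lambda)=\varphi(\lambda)\prod_{j=0}^{L'-1}\big(\lambda-\sy{z_{e+1}q^{2j-d_{e+1}}}\big),\qquad\text{so that}\quad\deg\varphi+|n|+L'\le w .
\]
Let $\lambda_j=\sy{z_eq^{2j}}$, and let square brackets denote divided differences, with repeated nodes allowed. For any polynomial $H$,
\[
H(\cA_e)=\sum_{\mu\ge0}H[\lambda_0,\dots,\lambda_\mu]\prod_{j=0}^{\mu-1}\big(\cA_{e-1}-\sy{z_eq^{2j-d_e}}\big)\,K_e^\mu .
\]
Indeed, for $H=\lambda^\nu$ the divided difference is the complete symmetric polynomial of degree $\nu-\mu$ in $\lambda_0,\dots,\lambda_\mu$, and the formula follows by expanding the power.

For given $\mu$, complete the exponent $m$ by $m_e=\mu$ and $m_j=\mu+n_j+\dots+n_{e-1}$ for $j<e$. Taking the lexicographically leading term in $K_1,\dots,K_{e-1}$, we obtain
\begin{equation}\label{eq:gm}
g_m(z)=G[\lambda_0,\dots,\lambda_\mu]\;\Pi_{|n|+\mu}(z_1).
\end{equation}
This also holds for $e=1$, where $\cA_0=\sy a$ and $n$ is empty.

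\emph{Step 3: divisibility.} Let $0\le\mu<L$ and $0\le h\le\deg\varphi+1$. Then $h\le w-L+1\le d_i-L$, so Lemma \ref{lem:vanish} applies to \eqref{eq:gm}. Also $h+|n|+\mu\le w$, so the factor $\Pi_{|n|+\mu}$ is nonzero when $z_1$ is at position $h$. By Newton's interpolation formula,
\begin{equation}\label{eq:div}
(\lambda-\lambda_0)\cdots(\lambda-\lambda_{L-1})\quad\text{divides}\quad G(\lambda)
\end{equation}
when $z_{\tau_1},\dots,z_{\tau_{s+1}}$ are at position $h$. The same argument applies with $1/b$ in place of $b$. Thus \eqref{eq:div} holds at $z_{\tau_j}=\xi\,t_{\tau_j}q^{-D_{j-1}}$, $j\le s+1$, for the values $\xi=b^{\pm1}q^{2h}$. By \eqref{eq:H0}, these $2\deg\varphi+4$ values are distinct.

Suppose that $e+1$ comes after $e$ in $\tau$. Then $z_{e+1}$ is arbitrary in \eqref{eq:div}, so $\varphi(\sy{\xi t_eq^{-D_s}})=0$ for all these $\xi$. This is impossible.

Hence $e+1=\tau_{s'}$ with $s'\le s$. Every final segment of $\tau$ containing $e+1$ then contains $i$. By Step 1, no $\theta_{r'}$ with $e<r'<i$ occurs in $f$, so $L'=L$. Now \eqref{eq:div} is the condition of Lemma \ref{lem:string}, for the strings of length $L$ that begin at $t_eq^{-D_s}$ and $t_{e+1}q^{-D_{s'}}$. These strings must coincide, so
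\[
t_e/t_{e+1}=q^{D_s-D_{s'}} .
\]
All our hypotheses are preserved when every $t_j$ is replaced by $q^2/t_j$. Hence also $t_{e+1}/t_e=q^{D_s-D_{s'}}$. As $q$ is not a root of unity, $s'=s$. Thus $i=e+1$ and $t_e=t_i$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. A set of relations \eqref{eq:rec} determines every function $k\mapsto M_k(\ell)$ up to a scalar exactly when its eigenvalues separate the points of $\Lambda$.

\begin{cor}\label{cor:bisp}
Assume \eqref{eq:H0} and \eqref{eq:H1}, and let $1\le w<\min_id_i$. The recurrence relations of width at most $w$ determine $M_k(\ell)$, up to a function of $\ell$, if and only if
\[
\tau=(N,\dots,1)\qquad\text{and}\qquad u_1^2=\dots=u_N^2 .
\]
In that case $M_k(\ell)$ satisfies $N$ recurrence relations and $N$ difference equations of width at most $1$.
\end{cor}
\begin{proof}
The $r$-th and $(r+1)$-th unit vectors of $\Lambda$ are separated only by $\theta_r$; for $r=N$, the second one is read as $0$. By Theorem \ref{thm:main}, separation thus holds exactly when every index is admissible. Taking $r=i$ for each pair of consecutive letters $(i,e)$ gives $e=i-1$ and $t_e=t_i$. The converse is clear, and the last claim follows from Proposition \ref{prop:suff} and (S2).
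\end{proof}

\begin{rem}
For $\tau=(1,\dots,N)$, the operators $\cA_N,\cB_N$ represent the generators of the $q$-Onsager algebra. An element of degree $w<\min_id_i$ in the first generator has width at most $w$. Under \eqref{eq:H1}, if it is diagonal in the basis $\fu_\ell$, then it acts as a polynomial in $\cA_N$. So, for large spins, the alternating generators suggested in \cite[Sec.\,4.1]{BC} cannot provide the missing eigenvalue equation for $S$.
\end{rem}

\section{Tridiagonal pairs, factorized Leonard pairs \& the bivariate functions}\label{sec:two}

In this section $N=2$. With the labels $1$ and $2$ of \cite{BC} exchanged, $M$ is the function $S$ for $\tau=(1,2)$, and the function $T$ for $\tau=(2,1)$. We first locate the second recurrence relation of $S$, and then turn to FL pairs.

\subsection{The second recurrence relation of $S$}
Let $\tau=(1,2)$, and put
\[
Z=\{\sy{t_2b^{\pm1}q^{2h-d_1}}:0\le h<d_1\},\qquad g(\lambda)=\prod_{\lambda'\in Z}(\lambda-\lambda').
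\]

\begin{thm}\label{thm:S}
Assume \eqref{eq:H0}, \eqref{eq:H1}, $t_2^2b^{\pm2}\notin q^\Z$ and $t_2a^{\pm1}b^{\pm1}\notin q^\Z$. For all $d_1,d_2\ge1$, the least width of a function on $\Lambda$ that is not a function of $\theta_2$ is
\[
\min(|Z|,\,d_2+1).
\]
It is attained by $\theta_1g(\theta_2)$ or by $\theta_1$. One has $|Z|=2d_1$ if $t_2^2\notin q^\Z$, and $|Z|=d_1$ if $t_2=q$.
\end{thm}
\begin{proof}
The numbers $\lambda_h=\sy{t_2bq^{2h-d_1}}$ are distinct, and so are their analogs for $1/b$. By \eqref{eq:H0}, the two halves of $Z$ can meet only if $t_2^2\in q^\Z$. They coincide if $t_2=q$. By hypothesis $g(\theta_2)$ has no zero on $\Lambda$. Hence neither $\theta_1$ nor $\theta_1g(\theta_2)$ is a function of $\theta_2$.

\emph{Upper bound.} The operator $\cA_1$ changes $k_1$ by at most $1$, so its width is at most $d_2+1$. Let $U_h$ be the space of functionals obtained by evaluating $z_2$ at position $h$ and applying any functional in $z_1$. Then $U_h\circ\cA_1\subset U_h$ and $U_h\circ(\cA_2-\lambda_h)\subset U_{h+1}$. Since $g$ vanishes at $\lambda_0,\dots,\lambda_{d_1-1}$, for $h\ge0$ we get
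\[
U_h\circ\cA_1g(\cA_2)\subset\sum_{d_1\le j\le h+|Z|}U_j .
\]
The right side kills every $\fw_k$ with $p_2(k)>h+|Z|$, because $p_1(k)\le d_1$. By Lemma \ref{lem:tri}(ii) and (S1), $\cA_1g(\cA_2)$ shifts $p_2$ by at most $|Z|$. It shifts $p_1$ by at most $d_1\le|Z|$.

\emph{Lower bound.} By \eqref{eq:H0}, every function on $\Lambda$ is a polynomial $f(\theta_1,\theta_2)$ of degree at most $d_i$ in $\theta_i$. Suppose that $f\neq0$ has width $w\le d_2$. Let $n$ be its degree in $\theta_2$, with leading coefficient $f_n(\theta_1)$. Then $F=\sum_{\mu\le n}G_\mu(z_2)K_2^\mu$, where
\[
G_0=f(\cA_1,\sy{z_2}),\qquad G_n=f_n(\cA_1)\prod_{j<n}\big(\cA_1-\sy{z_2q^{2j-d_2}}\big).
\]
We first show that $n\le w$. Otherwise, let $P_2(z_2)$ have degree $n$ and vanish at the positions $0,\dots,n-1$. For every $P_1(z_1)$ we have $P_1P_2\in V^2_{>w}$, so $\ev_{(0,0)}(F(P_1P_2))=0$. Thus $\ve_0\circ G_n=0$ when $z_2$ is at position $0$. By \eqref{eq:epsA} and \eqref{eq:H1}, $\ve_0$ is a cyclic covector for $\cA_1$, so $G_n=0$ at that point. The product in $G_n$ is invertible there by hypothesis. Hence $f_n=0$, a contradiction.

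Now let $0\le h<d_1$, and suppose that $f(\,\cdot\,,\lambda_h)$ has degree $\nu\ge1$. Put $\eta=\min(h,d_1-\nu)$, so that $h<\eta+\nu\le d_1$. Let $P_1$ have degree $d_1$ and vanish at the positions $0,\dots,d_1$ other than $\eta+\nu$. Let $P_2$ have degree $w$ and vanish at the positions $h+1,\dots,h+w$. Then $P_1P_2\in V^2_{>h+w}$, so $\ev_{(\eta,h)}(F(P_1P_2))=0$. This says that $f(\cA_1,\lambda_h)P_1$ vanishes at position $\eta$, which contradicts \eqref{eq:epsA} and \eqref{eq:H1}.

Using also (S1), we conclude that $f(\,\cdot\,,\lambda)$ is constant for all $\lambda\in Z$. So $g$ divides the coefficient of each positive power of $\theta_1$ in $f$. If one of these coefficients is nonzero, then $w\ge n\ge|Z|$.
\end{proof}

\begin{rem}\label{rem:sharp}
Take $t_2=q$, $d_1\le d_2$ and generic $a,b$. Then there is a function of width $d_1=\min_i d_i$ that is not a polynomial in $\theta_2$. So the bound $w<\min_id_i$ in Theorem \ref{thm:main} is optimal, for every value of $\min_id_i$.
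\end{rem}

\subsection{Factorized Leonard pairs}\label{ssec:FL}
Let $\tau=(2,1)$ and $t_1=t_2=t$. We no longer assume \eqref{eq:H0}. Here $D'=D$, and the $4$-tuple of \cite[Conj.\,4.20]{BC} is $(\cA_1,\cA_2;\cB_2,\cB_1)$. Put $B_2'=\{(r,s)\in\Z^2:|r|\le1,\ |r+s|\le1\}$. We restate \cite[Defs.\,4.17, 4.18]{BC}.\footnote{In \cite{BC}, the sides of the rectangle are printed as $j_1,j_2$, and the reversal of coordinates is placed in the condition on $H^\star$. We use the reading that agrees with the actions in \cite[Prop.\,4.11]{BC}.}

\begin{defn}\label{def:FL}
A $4$-tuple $(X,Y;X^\star,Y^\star)$ is a basis of a factorized $B_2'$-Leonard pair on $\Lambda$ if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item Each of $H=\C X+\C Y$ and $H^\star=\C X^\star+\C Y^\star$ is a two-dimensional space of commuting diagonalizable operators. Their common eigenspaces are lines $V_\ell$ and $V_k^\star$, indexed by $\Lambda$.
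\item $H^\star V_\ell$ lies in the sum of the $V_{\ell'}$ with $\ell'-\ell\in B_2'$, and $HV_k^\star$ lies in the sum of the $V_{k'}^\star$ with $(k_2'-k_2,k_1'-k_1)\in B_2'$.
\item $V$ is irreducible under the four operators.
\item Some nondegenerate symmetric bilinear form makes each of the two families of lines orthogonal.
\item The eigenvalues of $X$ on $V_\ell$ and of $Y^\star$ on $V_k^\star$ are injective functions of $\ell_1$ and $k_2$, respectively. Moreover $[X,Y^\star]=0$, and the common eigenspaces of $X,Y^\star$ are lines.
\item For this form, the matrix elements of $X$ between $V_k^\star$ and $V^\star_{k+(1,0)}$, and of $Y^\star$ between $V_\ell$ and $V_{\ell+(0,1)}$, are nonzero in both directions.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:FL}
\begin{enumerate}[label=(\roman*)]
\item $(\cA_1,\cA_2;\cB_2,\cB_1)$ is a basis of a factorized $B_2'$-Leonard pair if and only if \eqref{eq:H0} and \eqref{eq:H1} hold.
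\item If $b^2\notin\{q^{2m}:|m|<D\}$, then for every $a\in\C^*$ the four operators act irreducibly if and only if \eqref{eq:H1} holds.
\end{enumerate}
\end{thm}
\begin{proof}
(ii) The $\fw_k$ form a basis, and the joint spectrum of $\cB_1,\cB_2$ is simple. So an invariant subspace $W$ is spanned by some of the $\fw_k$. Assume \eqref{eq:H1}. By \eqref{eq:entries}, $\cA_1$ is irreducible tridiagonal in $k_1$ for each $k_2$. Hence $W$ is a sum of spaces $\C_{d_1}[z_1]\otimes\fv_n(z_2;b)$. By \eqref{eq:entries} again, the component of $\cA_2(P\otimes\fv_n)$ along $\fv_{n\pm1}$ is a nonzero multiple of $(\cA_1-c)P$, for some scalar $c$. Since $\cA_1$ is not scalar, $W=0$ or $W=V$.

If \eqref{eq:H1} fails, we may assume by (S1) that $\sy a=\sy{tbq^{2h-D}}$ for some $0\le h<D$. Both indices are admissible. By the proof of Proposition \ref{prop:suff}, $\cA_1$ and $\cA_2$ send evaluations at ordered points to combinations of such evaluations. Only the term $c=0$ of \eqref{eq:expand} raises the position of $z_1$, and its coefficient vanishes at position $h$. By Lemma \ref{lem:tri}(iii), the proper nonzero subspace $V^2_{>h}$ is invariant.

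(i) We first show that (a) implies \eqref{eq:H0}. By \eqref{eq:Amon}, $A(\sy{a'})$ has the cyclic vector $1$. By continuity, its characteristic roots are $\sy{a'q^{2n-d}}$ for every $a'$. So it is diagonalizable only if $a'^2\notin\{q^{2m}:|m|<d\}$. Apply this to $\cA_1$, and then to $\cA_2$ on the two eigenspaces of $\cA_1$ with $a'=aq^{\pm d_1}$. Together these give \eqref{eq:H0} for $a$, and (S2) gives it for $b$. Then (c) and (ii) give \eqref{eq:H1}.

Conversely, assume \eqref{eq:H0} and \eqref{eq:H1}. Conditions (a) and (e) follow from the eigenbases $\fu_\ell$, $\fw_k$ and $\fe^{1|2}$. Condition (b) is Proposition \ref{prop:suff} together with (S2), and (c) is (ii). Once (d) is known, (f) follows from \eqref{eq:entries}, (S2) and \eqref{eq:H1}.

For (d), it suffices to make the four operators self-adjoint. We look for a form that is diagonal in the basis $\fe^{1|2}_{m,n}=\fu_m(z_1;a)\fv_n(z_2;b)$, with weights $\omega(m,n)\ne0$. Put $x_m=aq^{2m-d_1}$ and $y_n=bq^{2n-d_2}$. In this basis $\cA_1$ and $\cB_1$ are diagonal, $\cA_2$ acts as $A_2(\sy{x_m})$, and $\cB_2$ acts as $B_1(\sy{y_n})$. By \eqref{eq:entries} and (S2), self-adjointness amounts to
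\[
\frac{\omega(m,n+1)}{\omega(m,n)}=c_n\,\kappa(x_m,y_n),\qquad\frac{\omega(m+1,n)}{\omega(m,n)}=c'_m\,\kappa(y_n,x_m),
\]
for certain nonzero $c_n,c_m'$, where
\[
\kappa(x,y)=\frac{(1-txy)(1-ty/x)}{(1-tq^{-2}x/y)(1-tq^{-2}/(xy))}.
\]
All factors that occur are nonzero by \eqref{eq:H1}. The two recursions are compatible on the rectangle provided that $\kappa(q^2x,y)/\kappa(x,y)$ is symmetric in $x,y$. This holds, since
\[
\frac{\kappa(q^2x,y)}{\kappa(x,y)}=\frac{(1-tq^2xy)(1-tq^{-2}/(xy))(1-tq^{-2}y/x)(1-tq^{-2}x/y)}{(1-txy)(1-tq^{-4}/(xy))(1-ty/x)(1-tx/y)}.\qedhere
\]
\end{proof}

The conjecture of \cite{BC} states that irreducibility implies the FL property. In \cite[Sec.\,3.3]{BC}, the joint spectra are assumed to be multiplicity-free. This makes the four operators diagonalizable, so it implies \eqref{eq:H0} by the proof above.

\begin{cor}
Conjecture 4.20 of \cite{BC} holds when the joint spectra are multiplicity-free. It fails without this assumption: for $a=1$ and $b^2,tb^{\pm1}\notin q^\Z$, the module is irreducible but $\cA_1$ is not diagonalizable.
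\end{cor}

\section{Concluding remarks}
Condition \eqref{eq:H1} cannot be omitted from Theorem \ref{thm:main}. Take $N=1$, $t_1=q$, generic $b$, and $a=bq^{2n+1-d_1}$ with $0\le n<d_1$. Both entries \eqref{eq:entries} then vanish, so $\cA_1$ is block diagonal in the basis $\fw_k$. The projection onto a block gives a nonconstant function of width $0$.

For $w\ge\min_id_i$, further recurrence relations can appear, with widths that grow with the spins. Theorem \ref{thm:S} finds the first of them for $S$. We have not determined them for $T$ or for $N\ge3$.

Finally, the classification concerns the eigenbases \eqref{eq:bases}. The eigenspaces of a TD pair admit other bases, and Corollary \ref{cor:bisp} makes no claim about their overlap coefficients.

\begin{thebibliography}{BVZ}
\bibitem[BC]{BC} P. Baseilhac and N. Cramp\'e, \emph{The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions}, arXiv:2607.20043.
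\bibitem[BVZ]{BVZ} P. Baseilhac, L. Vinet and A. Zhedanov, \emph{The $q$-Onsager algebra and multivariable $q$-special functions}, J. Phys. A 50 (2017), 395201; arXiv:1611.09250.
\bibitem[CZ]{CZ} N. Cramp\'e and M. Zaimi, \emph{Factorized $A_2$-Leonard pair}, arXiv:2312.08312.
\bibitem[GR]{GR} G. Gasper and M. Rahman, \emph{Some systems of multivariable orthogonal $q$-Racah polynomials}, Ramanujan J. 13 (2007); arXiv:math/0410250.
\bibitem[G]{G} W. Groenevelt, \emph{A quantum algebra approach to multivariate Askey--Wilson polynomials}, Int. Math. Res. Not. (2021); arXiv:1809.04327.
\bibitem[GL]{GL} W. Groenevelt and R. Ledoux, \emph{Multivariate analogues of Ruijsenaars' hypergeometric function}, arXiv:2611.00445.
\bibitem[GW1]{GW1} W. Groenevelt and C. Wagenaar, \emph{An Askey--Wilson algebra of rank 2}, SIGMA 19 (2023), 008; arXiv:2206.03986.
\bibitem[GW2]{GW2} W. Groenevelt and C. Wagenaar, \emph{Quantum algebra approach to univariate and multivariate rational functions of $q$-Racah type}, arXiv:2507.13483.
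\bibitem[I]{I} P. Iliev, \emph{Bispectral commuting difference operators for multivariable Askey--Wilson polynomials}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0801.4939.
\bibitem[R]{R} H. Rosengren, \emph{An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)}, Ramanujan J. 13 (2007), 131--166.
\bibitem[T]{T01} P. Terwilliger, \emph{Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. 330 (2001), 149--203.
\bibitem[WZ]{WZ} P. Wiegmann and A. Zabrodin, \emph{Algebraization of difference eigenvalue equations related to $U_q(sl_2)$}, Nucl. Phys. B 451 (1995), 699--724.
\bibitem[Z]{Z91} A. Zhedanov, \emph{``Hidden symmetry'' of Askey--Wilson polynomials}, Theoret. Math. Phys. 89 (1991), 1146--1157.
\end{thebibliography}

\end{document}
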